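# The exact rate in the central limit theorem for the effective conductance on the discrete torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_L$ be the effective conductance of the discrete torus of side $L$ in dimension $d\ge2$, with i.i.d. uniformly elliptic conductances. Gloria and Nolen proved a central limit theorem for $L^{d/2}(A_L-A_{\rm hom})$ with error $O(L^{-d/2}\log^dL)$, and expected the logarithm to be necessary. We show that the error is asymptotic to $cL^{-d/2}$ with $c>0$, in both the Kolmogorov and the Wasserstein distance. More precisely, we prove a first-order Edgeworth expansion for every nondegenerate conductance law, including two-point laws. We also find the exact asymptotics of the bias $\mathbb EA_L-A_{\rm hom}$.

## 1. Introduction

### Setting

Let $d\ge2$ and $0<\lambda<1$. Let $\mu$ be a probability measure on $[\lambda,1]$ that is not a Dirac mass.

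An edge of $\mathbb Z^d$, or of $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$, is a pair $e=(x,k)$ joining $x$ to $x+\mathbf e_k$. The edge set of $\mathbb T_L$ is $\mathcal E_L$. Put $\nabla u(e)=u(x+\mathbf e_k)-u(x)$, and let $\nabla^*$ be the adjoint of $\nabla$. We identify $\zeta\in\mathbb R^d$ with the edge function $(x,k)\mapsto\zeta_k$. An *environment* is a family of conductances $a_e\in[\lambda,1]$. Unless stated otherwise, these are i.i.d. with law $\mu$.

On $\mathbb T_L$, let $w_\zeta=\zeta+\nabla\phi_\zeta$ solve $\nabla^*(aw_\zeta)=0$. Define a symmetric matrix $\mathbf A_L$ by
$$\zeta\cdot\mathbf A_L\zeta'=L^{-d}\sum_e a_ew_\zeta(e)w_{\zeta'}(e).$$
Fix a unit vector $\xi$, and write $A_L=\xi\cdot\mathbf A_L\xi$, $w=w_\xi$ and $w_i=w_{\mathbf e_i}$.

On $\mathbb Z^d$ there is a unique stationary square-integrable gradient field $w^\infty_\zeta=\nabla\psi_\zeta$ with $\nabla^*(aw_\zeta^\infty)=0$ and $\mathbb Ew^\infty_\zeta=\zeta$ [K]. The homogenized coefficient is the scalar $\bar a=A_{\rm hom}$ given by $\mathbb E[aw^\infty_\zeta]=\bar a\zeta$.

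Let $\mathcal G$ be a standard normal variable, with distribution function $\Phi$. The Kolmogorov distance $d_K$ and the Wasserstein distance $d_W$ are the $L^\infty$ and $L^1$ distances between distribution functions.

### Previous results

Asymptotic normality of effective conductances was established in various settings by Nolen [N], Rossignol [R], and Biskup, Salvi and Wolff [BSW]. Gloria and Nolen [GN] proved that $\sigma^2=\lim L^d\operatorname{Var}A_L$ exists and is positive, and that
$$d_K(Z_L,\mathcal G)\le CL^{-d/2}\log^dL,\qquad Z_L:=L^{d/2}(A_L-\bar a)/\sigma. \tag{1.1}$$
They stated the belief that this logarithmic correction is optimal.

To my knowledge (1.1) has not been improved. The best known bounds for its three ingredients are as follows.

* **Normal approximation with exact mean and variance.** The error is $O(L^{-d/2}\log L)$ [GN, Proposition 1]. The same logarithm appears for the homogenization commutator in the work of Duerinckx, Gloria and Otto [DGO, Theorem 1].
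* **Variance.** One has $|L^d\operatorname{Var}A_L-\sigma^2|\le CL^{-d/2}\log^{d/2}L$ [DGO, Theorem 2].
* **Bias.** Gloria, Neukamm and Otto proved $|\mathbb EA_L-\bar a|\le CL^{-d}\log^dL$ [GNO, Proposition 3]. For continuum coefficients that are smooth functions of a Gaussian field, in dimension $d>2$, Clozeau, Josien, Otto and Xu [CJOX] obtained $O(L^{-d})$ and identified the leading term. They suggested that the logarithm in the i.i.d. case is artificial. Their proof relies on Gaussian calculus.

### New results

**Theorem 1.** There are constants $\beta>0$ and $\kappa\in\mathbb R$, identified in Theorem 2, such that
$$\mathbb P(Z_L\le x)=\Phi(x)-L^{-d/2}\Psi(x)+R_L(x),\qquad \Psi(x)=\Big(\frac\beta\sigma+\frac{\kappa}{6\sigma^3}(x^2-1)\Big)\Phi'(x),$$
where $\|R_L\|_{L^\infty(\mathbb R)}+\|R_L\|_{L^1(\mathbb R)}=o(L^{-d/2})$. Consequently
$$\lim_{L\to\infty}L^{d/2}d_K(Z_L,\mathcal G)=\|\Psi\|_{L^\infty}>0,\qquad \lim_{L\to\infty}L^{d/2}d_W(Z_L,\mathcal G)=\|\Psi\|_{L^1}>0 .$$

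So the logarithm in (1.1) can be removed entirely. Since $\Psi(1)>0$, the resulting rate is sharp for every $d$, $\mu$ and $\xi$.

For sums of i.i.d. variables, such an expansion fails for lattice laws. No non-lattice hypothesis is needed here. In particular, Theorem 1 gives a local limit theorem for every $\mu$: for fixed $h>0$, uniformly in $x$,
$$\sigma L^{d/2}\,\mathbb P\big(x<L^d(A_L-\bar a)\le x+h\big)=h\,\Phi'\big(x/(\sigma L^{d/2})\big)+o(1).$$

**Theorem 2.** Put $\sigma_L^2=L^d\operatorname{Var}A_L$ and $\kappa_L=L^{2d}\,\mathbb E(A_L-\mathbb EA_L)^3$.

(a) The following limits exist and satisfy
$$\beta:=\lim_{L\to\infty} L^d(\mathbb EA_L-\bar a)=\frac1{d\bar a}\lim_{L\to\infty}L^d\,\mathbb E|\mathbf A_L\xi-\mathbb E\mathbf A_L\xi|^2\ \ge\ \frac{\sigma^2}{d\bar a}.$$

(b) $|\sigma_L^2-\sigma^2|\le CL^{-d}\log L$ for $L\ge2$.

(c) There is $\kappa\in\mathbb R$ with $|\kappa_L-\kappa|\le CL^{-d/2}$.

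Part (a) shows that the leading bias disappears if one averages a suitable power of $\mathbf A_L$.

**Corollary 3.** For $d\ge3$, $\mathbb E[\mathbf A_L^{1-2/d}]=\bar a^{1-2/d}\,\mathrm{Id}+o(L^{-d})$. For $d=2$, $\mathbb E\log\mathbf A_L=(\log\bar a)\,\mathrm{Id}+o(L^{-2})$.

### Method

We view an environment on $\mathbb T_L$ as an environment on the cover $\mathbb T_{mL}$ in which the $m^d$ copies of each edge are tied together. We then untie the copies. Every intermediate law is exactly i.i.d. on boxes of size comparable to $L$, and this suffices for Green function bounds.

Differentiating along a family of ensembles and then homogenizing the Green function is an idea of [CJOX]. Untying replaces their Gaussian interpolation.

At low frequencies we treat the characteristic function by a differential equation, following Tikhomirov [T], using a covariance identity of Chatterjee's type [C]. At higher frequencies we integrate by parts with the resampling generator, and show that the long range of the interaction rules out lattice behaviour.

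### Notation

We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, with $1\le p<\infty$. The sup-distance between the base points of two edges is $|e-b|$, and
$$\gamma(e,b)=(1+|e-b|)^{-d}.$$
The box $Q_R(e)$ consists of the edges whose endpoints are within sup-distance $R$ of the base point of $e$. Boxes centred at a vertex are defined in the same way. A function $u$ is *harmonic* in a box if $\nabla^*a\nabla u=0$ at its interior vertices. Constants may depend on $d,\mu,\xi$ and on fixed parameters such as $p$, but never on the size of the torus.

## 2. Elliptic estimates

On a torus or on $\mathbb Z^d$, for an edge function $f\in\ell^2$, let $\Gamma f=\nabla u$ be the Lax–Milgram solution of $\nabla^*a\nabla u=\nabla^*f$. The kernel $\Gamma(e,b)$ is the mixed second gradient of the Green function. On $\mathbb Z^d$ we write $\Gamma^\infty$.

The operator $a^{1/2}\Gamma a^{1/2}$ is an orthogonal projection. Hence $\Gamma$ is symmetric, $\|\Gamma\|\le1/\lambda$, and $0\le a_e\Gamma(e,e)\le1$.

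We use three results from homogenization theory.

**(I1)** [GN, Proposition 3] The limit $\sigma^2=\lim\sigma_L^2$ exists and is positive.

**(I2)** [MaO, Theorem 1 and Lemma 1] For i.i.d. conductances on $\mathbb Z^d$, $d\ge2$, one has $\|\Gamma^\infty(e,b)\|_p\le C_p\gamma(e,b)$ for all $p<\infty$.

**(I3)** *The oscillating test function lemma* (see [PR] for the theory on lattices). Let $\square\subset\mathbb R^d$ be an open cube. Rescale functions on $M\square\cap\mathbb Z^d$ by $u\mapsto M^{-1}u(M\cdot)$, and edge functions by $f\mapsto f(M\cdot)$, extending both to be piecewise constant. Call a deterministic sequence of environments $a_M$ *good on* $\square$ if there are harmonic functions $\psi_1,\dots,\psi_d$ on $M\square$ such that the rescaled $\nabla\psi_i$ and $a_M\nabla\psi_i$ converge weakly in $L^2(\square)$ to $\mathbf e_i$ and $\bar a\mathbf e_i$.

Suppose that $a_M$ is good, that $g$ is a smooth vector field, and that $\nabla^*a_M\nabla u_M=\nabla^*g(\cdot/M)$ in $M\square$ with $\|\nabla u_M\|_{\ell^2}^2\le CM^d$. Then, along a subsequence and modulo constants, the rescaled $u_M$ converge in $L^2_{\rm loc}$, and their gradients converge weakly. The limit $\bar u\in H^1(\square)$ solves $\bar a\Delta\bar u=\operatorname{div}g$. (Indeed, the div–curl lemma applied to $\nabla u_M\cdot a_M\nabla\psi_i$ identifies the limiting flux.)

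### Changing one conductance

On $\mathbb T_M$ put
$$F=F_M=M^dA_M,\qquad F^{(i)}=M^d\,\mathbf e_i\cdot\mathbf A_M\xi.$$
Replace $a_b$ by $\theta\in[\lambda,1]$, mark the new quantities with a tilde, and set
$$r_b(\theta)=\frac{\theta-a_b}{1+(\theta-a_b)\Gamma(b,b)}.$$
The denominator is a convex combination of $1$ and $\theta/a_b$, so it lies in $[\lambda,1/\lambda]$. We have
$$\tilde w_\zeta(e)=w_\zeta(e)-r_b\Gamma(e,b)w_\zeta(b),\qquad \tilde\Gamma(e,e')=\Gamma(e,e')-r_b\Gamma(e,b)\Gamma(b,e'), \tag{2.1}$$
$$\tilde F-F=r_b\,w(b)^2,\qquad \tilde F^{(i)}-F^{(i)}=r_b\,w_i(b)w(b). \tag{2.2}$$

To see this, subtract the two equations to get $\tilde w_\zeta-w_\zeta=-(\theta-a_b)\tilde w_\zeta(b)\Gamma1_b$. Evaluating at $b$ gives the first formula. The same argument applies to $\Gamma1_{e'}$, also on $\mathbb Z^d$. Finally, the corrector equations give $\tilde F^{(i)}-F^{(i)}=\sum_e(\tilde a_e-a_e)w_i(e)\tilde w(e)$, which yields (2.2).

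### Local regularity

The next lemma derives from (I2) a large-scale Lipschitz estimate of the type in [AL, AS].

**Lemma 2.1.** On $\mathbb Z^d$, let $R\ge8$. Let $\Sigma_R(e)$ be the set of edges whose endpoints are at distance between $R/2$ and $R$ from the base point of $e$. If $\psi$ is harmonic in $Q_R(e)$, then
$$|\nabla\psi(e)|\le C\|\Gamma^\infty1_e\|_{\ell^2(\Sigma_R(e))}\|\nabla\psi\|_{\ell^2(\Sigma_R(e))}. \tag{2.3}$$
Let $K_R(e)$ be the smallest constant such that, for all such $\psi$,
$$|\nabla\psi(e)|\le K_R(e)R^{-d/2}\|\nabla\psi\|_{\ell^2(Q_R(e))}. \tag{2.4}$$
Then $K_R(e)$ depends only on the conductances in $Q_R(e)$, and $\|K_R(e)\|_p\le C_p$.

*Proof.* Write $\Gamma^\infty1_e=\nabla u$. Take a cutoff $\eta$ supported on the interior vertices of $Q_R(e)$, equal to $1$ near $e$, with $|\nabla\eta|\le C/R$ and $\nabla\eta$ supported in $\Sigma_R(e)$. Test the equation for $u$ with $\eta\psi$, test the equation for $\psi$ with $\eta u$, and subtract. Writing $\{u\}$ for the average of $u$ over the endpoints of an edge, we get
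$$\nabla\psi(e)=\sum_ba_b\nabla\eta(b)\big(\{\psi\}\nabla u-\{u\}\nabla\psi\big)(b).$$
We may normalize $u$ and $\psi$ to have mean zero on the shell. Since $d\ge2$, the shell satisfies the Poincaré inequality with constant $CR$. This proves (2.3).

The constant $K_R(e)$ is local by definition. Its moment bound follows from (2.3), (I2) and Minkowski's inequality. ∎

Fix an integer $m\ge1$ and a probability space $(S,\nu)$. A random element of $S^{\mathcal E_M}$ is *locally i.i.d.* if its restriction to every box of radius $M/(4m)$ is i.i.d. with law $\nu$. It is *$n$-admissible* if it agrees with a locally i.i.d. element outside a deterministic set of at most $n$ edges. The values on that set are arbitrary random variables. For environments, $(S,\nu)=([\lambda,1],\mu)$.

**Lemma 2.2.** Every $n$-admissible environment on $\mathbb T_M$ satisfies
$$\|w_\zeta(e)\|_p\le C_{m,n,p}|\zeta|,\qquad\|\Gamma(e,b)\|_p\le C_{m,n,p}\,\gamma(e,b).$$

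*Proof.* First let $n=0$. By locality, (2.4) and the moment bound on $K_R$ hold on the torus for $8\le R\le M/(4m)$.

On any such box, $w_\zeta$ is the gradient of a harmonic function. Also $\|w_\zeta\|_{\ell^2}^2\le M^d|\zeta|^2/\lambda$. Taking $R=M/(4m)$ gives the first bound. If $M<32m$, the energy bound alone suffices.

If $f$ vanishes on $Q_R(e)$, then (2.4) gives $|\Gamma f(e)|\le\lambda^{-1}K_R(e)R^{-d/2}\|f\|_{\ell^2}$. By symmetry and duality,
$$\|\Gamma1_e\|_{\ell^2(\mathcal E_M\setminus Q_R(e))}\le\lambda^{-1}K_R(e)R^{-d/2}. \tag{2.5}$$
Take $R=|e-b|/(3m)$, so that $Q_R(e)$ and $Q_R(b)$ are disjoint. Applying (2.4) at $b$ gives
$$|\Gamma(e,b)|\le\lambda^{-1}K_R(e)K_R(b)R^{-d}.$$
This proves the second bound if $R\ge8$. Otherwise use $|\Gamma(e,b)|\le1/\lambda$.

The case $n>0$ follows by induction from (2.1), Hölder's inequality, and $\gamma(e,b)\gamma(b,e')\le\gamma(e,e')$. ∎

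## 3. The Green function at macroscopic distance

We need a qualitative two-scale expansion of $\Gamma$ for locally i.i.d. laws. For expansions of this kind in other settings, see [MoO, CJOX].

Let $\bar G$ solve $-\bar a\Delta\bar G=\delta_0-1$ on $\mathbb R^d/\mathbb Z^d$. Put $\bar\Gamma_{ij}=-\partial_i\partial_j\bar G$ and $\mathcal Y=\{0,\frac12\}^d$. Away from $0$ we have $\operatorname{tr}\bar\Gamma=-1/\bar a$. Symmetry under reflections and permutations of the coordinates therefore gives
$$\sum_{y\in\mathcal Y\setminus\{0\}}\bar\Gamma(y)=-\frac{2^d-1}{d\bar a}\,\mathrm{Id}. \tag{3.1}$$

**Lemma 3.1.** For each $M$, let $a$ be a locally i.i.d. environment on $\mathbb T_M$, with $m=2$. For $y\in\mathcal Y$, let $a^y$ be an i.i.d. environment on $\mathbb Z^d$ that agrees with $a(My+\cdot)$ on $Q_{M/8}(0)$. (For odd $M$, only $y=0$ is considered.) Fix edges $e,b$ of $\mathbb Z^d$, and write $e_y=e+My$. As $M\to\infty$, the following limits hold in every $L^p$.

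(i) $w_\zeta(e_y)-w_\zeta^\infty(e;a^y)\to0$ and $\Gamma(e_y,b_y)-\Gamma^\infty(e,b;a^y)\to0$.

(ii) For $y\ne y'$,
$$M^d\,\Gamma(e_y,e_{y'})-\sum_{i,j}\bar\Gamma_{ij}(y-y')\,w_i^\infty(e;a^y)\,w_j^\infty(e;a^{y'})\to0.$$

*Proof.* It suffices to prove convergence in probability. Indeed, all moments are bounded by Lemma 2.2 and (I2), those of $w^\infty_\zeta$ then being finite by Fatou's lemma.

Cover the unit torus by finitely many translates of $\square=(-\frac1{10},\frac1{10})^d$, including those centred at points of $\mathcal Y$. For large $M$, on each corresponding lattice box, $a$ is the restriction of an i.i.d. environment on $\mathbb Z^d$. For the box centred at $My$ we take this environment to be $a^y$.

Let $\psi_i=\psi_{\mathbf e_i}$ be the harmonic coordinates of these environments. By the ergodic theorem, their normalized energies converge in probability. So do their rescaled gradients and fluxes, tested against each member of a countable dense family. Thus every subsequence has a further subsequence along which, almost surely, the environments are good on all the cubes. We may work along such a subsequence.

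*Step 1: a mean value property.* Let $\rho$ be a smooth radial probability density supported in the ball of radius $1/20$. Put
$$\rho_i^y(x,k)=M^{-d}\rho(x/M-y)1_{k=i},\qquad Q^y=Q_{M/10}(My).$$
Let $\epsilon_M$ be the smallest constant such that every $u$ harmonic in $Q^y$ satisfies
$$\Big|\nabla u(e_y)-\sum_iw_i^\infty(e;a^y)\langle\rho^y_i,\nabla u\rangle\Big|\le\epsilon_MM^{-d/2}\|\nabla u\|_{\ell^2(Q^y)}. \tag{3.2}$$
We claim that $\epsilon_M\to0$ in probability.

Take $y=0$ and normalize $\|\nabla u\|_{\ell^2(Q^0)}\le M^{d/2}$. The left side of (3.2) is $|\nabla v(e)|$ for the harmonic function $v=u-\sum_i\langle\rho_i^0,\nabla u\rangle\psi_i$. Fix $0<\vartheta<1/100$. For large $M$, (2.4) and Caccioppoli's inequality give
$$\epsilon_M\le CK_{\vartheta M}(e)\,S_M,\qquad S_M=\sup_u\inf_{c\in\mathbb R}\ (\vartheta M)^{-1-d/2}\|v-c\|_{\ell^2(|x|\le3\vartheta M)}.$$

By (I3), any sequence of normalized functions $u$ has a subsequence converging to some $\bar u$ with $\Delta\bar u=0$ and $\|\nabla\bar u\|_{L^2(\square)}\le1$. The mean value property gives $\langle\rho_i^0,\nabla u\rangle\to\partial_i\bar u(0)$. Hence the rescaled $v$ converge, modulo constants, to
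$$\bar u(x)-\bar u(0)-\nabla\bar u(0)\cdot x=O(|x|^2).$$
It follows that $\limsup S_M\le C\vartheta$ almost surely. Since $\mathbb EK_{\vartheta M}(e)\le C$, we get $\limsup\mathbb P(\epsilon_M>\delta)\le C\vartheta/\delta$ for every $\delta>0$. Letting $\vartheta\to0$ proves the claim.

*Step 2: proof of (i).* By (I3), applied to $\zeta\cdot x+\phi_\zeta$ on each cube, every limit of the rescaled $\phi_\zeta$ is periodic and harmonic, hence constant. So $\langle\rho_i^y,w_\zeta\rangle\to\zeta_i$, and (3.2) gives the first assertion.

For the second, take $y=0$. The difference $\Gamma1_b-\Gamma^\infty1_b$ is the gradient of a function harmonic in $Q_{M/8}(0)$, and its $\ell^2$ norm there is at most $2/\lambda$. Now apply (2.4) with $R=M/10$.

*Step 3: proof of (ii).* By (2.5), $M^{d/2}\|\Gamma1_{e_{y'}}\|_{\ell^2(Q^y)}$ is bounded in probability. Also $\|\Gamma\rho_i^y\|_{\ell^2}\le CM^{-d/2}$. Apply (3.2) first to $\Gamma1_{e_{y'}}$ in $Q^y$, and then to $\Gamma\rho_i^y$ in $Q^{y'}$. By symmetry of $\Gamma$,
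$$M^d\Gamma(e_y,e_{y'})-\sum_{i,j}w_i^\infty(e;a^y)w_j^\infty(e;a^{y'})\,M^d\langle\rho_j^{y'},\Gamma\rho_i^y\rangle\to0$$
in probability.

By (I3), the rescaled field $M^d\Gamma\rho_i^y$ converges weakly to $\nabla\bar u$, where $\bar a\Delta\bar u=\partial_i\rho(\cdot-y)$ on the unit torus. Therefore
$$M^d\langle\rho_j^{y'},\Gamma\rho_i^y\rangle\to(\rho*\rho*\bar\Gamma_{ij})(y'-y).$$
This equals $\bar\Gamma_{ij}(y-y')$, because $\bar\Gamma_{ij}$ is even and harmonic away from $0$. ∎

Since $A_L=L^{-d}\langle\xi,aw\rangle$, part (i) and stationarity give $\mathbb EA_L\to\bar a$.

## 4. A difference calculus

Functions in this section are bounded measurable functions on $S^{\mathcal E_M}$, one for each $M$, possibly complex-valued. Covariances are bilinear. Put $\ell=\log(2+M)$.

### The covariance identity

Let $\hat S=S\times S\times[0,1]$, with law $\nu\otimes\nu\otimes\mathrm{Leb}$ and coordinates $\hat\omega_e=(\omega_e,\omega_e',U_e)$. Put $\omega^t_e=\omega_e'$ if $U_e\le t$, and $\omega^t_e=\omega_e$ otherwise. Write $X(\omega;e\leftarrow\theta)$ for the value of $X$ after coordinate $e$ is set to $\theta$. Define
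$$\Delta_eX=X(\omega;e\leftarrow\omega_e')-X(\omega),\qquad \Delta_e^tY=Y(\omega^t;e\leftarrow\omega'_e)-Y(\omega^t;e\leftarrow\omega_e),$$
$$\tilde\Delta_eY=\int_0^1\Delta_e^tY\,dt,\qquad T(X,Y)=\frac12\sum_e\Delta_eX\,\tilde\Delta_eY.$$
For i.i.d. $\hat\omega$,
$$\operatorname{Cov}(X,Y)=\mathbb E\,T(X,Y). \tag{4.1}$$
Indeed, $\frac d{dt}\mathbb E[X(\omega)Y(\omega^t)]=\sum_e\mathbb E[X\,\Delta_e^tY]$. Exchanging $\omega_e$ and $\omega_e'$ shows that this equals $-\frac12\sum_e\mathbb E[\Delta_eX\,\Delta^t_eY]$. Now integrate in $t$.

The same exchange gives
$$\mathbb E[(\Delta_eF)^2\tilde\Delta_eF]=0. \tag{4.2}$$
Put $F^\circ=F-\mathbb EF$. Then $\Delta_e((F^\circ)^2)=2F^\circ\Delta_eF+(\Delta_eF)^2$. So (4.1) and (4.2) yield
$$M^d\kappa_M=\mathbb E(F^\circ)^3=2\operatorname{Cov}(F,T(F,F)). \tag{4.3}$$

### Tree bounds

For $B\subset\mathcal E_M$ and $\eta\in S^B$, define the iterated difference
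$$\delta_BX(\omega;\eta)=\sum_{A\subset B}(-1)^{|B\setminus A|}X(\omega^A),$$
where $\omega^A$ equals $\eta$ on $A$ and $\omega$ elsewhere. Then $X(\omega^B)=\sum_{A\subset B}\delta_AX(\omega;\eta)$.

For nonempty $B$, let $\tau(B)$ be the maximum, over trees with vertex set $B$, of the product of $\gamma(e,b)$ over the links $\{e,b\}$ of the tree. For singletons $\tau=1$. We have
$$\tau(A)\tau(B)\le\tau(A\cup B)\ \text{ if }A\cap B\ne\emptyset,\qquad\quad\sum_e\tau(B\cup\{e\})\le C_{|B|}\,\ell\,\tau(B). \tag{4.4}$$
The first inequality holds because $\gamma\le1$.

For the second, let $e\notin B$ and take an optimal tree on $B\cup\{e\}$. Let $b_1$ be the closest neighbour of $e$ in that tree. Delete $e$ and attach its other neighbours $b_i$ to $b_1$. Since $|b_i-b_1|\le2|b_i-e|$, this gives $\tau(B\cup\{e\})\le C\tau(B)\sum_{b\in B}\gamma(e,b)$. Now sum over $e$.

**Definition.** The function $X$ is *extensive of degree $k$* if
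$$\|\delta_BX(\omega;\eta)\|_p\le C\ell^k\tau(B)\quad\text{for all }B\ne\emptyset.$$
A family $(H_e)_{e\in\mathcal E_M}$ is *quasilocal of degree $k$* if
$$\|\delta_BH_e(\omega;\eta)\|_p\le C\ell^k\tau(B\cup\{e\})\quad\text{for all $e$ and all $B$, including }B=\emptyset.$$
These bounds must hold for all $m,n,p$, all $n$-admissible $\omega$ and all random $\eta$. The constant may depend on $m,n,p,|B|$, but not on $M,\omega,\eta$ or the positions of the edges.

An extensive function on $S^{\mathcal E_M}$ remains extensive when viewed as a function on $\hat S^{\mathcal E_M}$.

**Lemma 4.1.**

(a) $F$ is extensive of degree $0$.

(b) Let $X$ be extensive of degree $k$. Then $(\Delta_eX)$ and $(\tilde\Delta_eX)$ are quasilocal of degree $k$ on $\hat S^{\mathcal E_M}$. So is $(\delta_{\{e\}}X(\cdot\,;\theta))$ on $S^{\mathcal E_M}$, uniformly in $\theta\in S$.

(c) A product $(H_eH'_e)$ of quasilocal families is quasilocal, and the degrees add.

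(d) Let $(H_e)$ be real and quasilocal of degree $0$. Let $h$ be smooth, with $h$ and all its derivatives of polynomial growth. Then $(h(H_e))$ is quasilocal of degree $0$. The constants depend on $h$ only through the growth bounds.

(e) If $(H_e)$ is quasilocal of degree $k$, then $\sum_eH_e$ is extensive of degree $k+1$.

(f) If $X$ is extensive of degree $k$ and $\omega$ is i.i.d., then $\|X-\mathbb EX\|_p\le C\ell^kM^{d/2}$.

*Proof.* (a) By (2.1) and (2.2),
$$\partial_bF=w(b)^2,\qquad\partial_bw(e)=-\Gamma(e,b)w(b),\qquad\partial_b\Gamma(e,e')=-\Gamma(e,b)\Gamma(b,e').$$
By induction on $j=|B|$, the mixed derivative in the variables of $B$ is
$$\partial_BF=(-1)^{j-1}\sum w(b_1)\Gamma(b_1,b_2)\cdots\Gamma(b_{j-1},b_j)w(b_j),$$
where the sum runs over the orderings of $B$. Moreover $|\delta_BF|\le\int_{[\lambda,1]^B}|\partial_BF|$, the integral being over the conductances in $B$. Fixing these conductances gives an $(n+j)$-admissible environment. Lemma 2.2 and Hölder's inequality now prove (a).

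(b) If $\hat\omega$ is admissible, so are $\omega$ and $\omega^t$. For $e\notin B$, applying $\delta_B$ to a difference of $X$ at $e$ gives $\delta_{B\cup\{e\}}X$ at an admissible configuration. For $e\in B$, write $\delta_B$ as the difference of two values of $\delta_{B\setminus\{e\}}$ and use the previous case. The bounds are uniform in $t$.

(c) Use (4.4), Hölder's inequality and the product rule
$$\delta_B(HH')(\omega)=\sum_{A\subset B}\delta_AH(\omega)\,\delta_{B\setminus A}H'(\omega^A).$$

(d) Let $\tilde H$ be the multi-affine function on $[0,1]^B$ with value $H_e(\omega^A)$ at the corner $1_A$. Then
$$\delta_Bh(H_e)=\int_{[0,1]^B}\sum_{\mathcal P}h^{(|\mathcal P|)}(\tilde H)\prod_{A\in\mathcal P}\partial_A\tilde H,$$
where $\mathcal P$ runs over the partitions of $B$. Each $\partial_A\tilde H$ is a convex combination of values of $\delta_AH_e$ at admissible configurations. We conclude as in (c).

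(e) This follows from (4.4).

(f) Reveal the coordinates one at a time. The martingale increment at $e$ has $L^p$ norm at most $\|\Delta_eX\|_p\le C\ell^k$. Apply Burkholder's inequality. ∎

In particular, if $X$ and $Y$ are extensive of degrees $k$ and $k'$, then $T(X,Y)$ is extensive of degree $k+k'+1$.

## 5. Comparison with a cover, and proof of Theorem 2

Let $M=mL$ with $m$ fixed. A *class* is the set of the $m^d$ edges of $\mathcal E_M$ that lie over one edge of $\mathcal E_L$. Distinct edges of a class are at distance at least $L$. Therefore
$$\tau(B)\le L^{-d(|B|-1)}\quad\text{if $B$ is contained in a class.} \tag{5.1}$$

Let $\omega^\#\in S^{\mathcal E_M}$ be the periodic extension of $\omega\in S^{\mathcal E_L}$. For a function $X$ on $S^{\mathcal E_M}$, put $X^\flat(\omega)=m^{-d}X(\omega^\#)$. Uniqueness of the corrector gives $F_M^\flat=F_L$. In the next lemma, each function is evaluated under the i.i.d. law on its own torus.

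**Lemma 5.1.** Let $X$ and $Y$ be translation invariant and extensive, of degrees $k$ and $k'$. Then, with constants depending on $m$:

(a) $|\mathbb EX^\flat-m^{-d}\mathbb EX|\le C\ell^k$.

(b) $\|T(X^\flat,Y^\flat)-T(X,Y)^\flat\|_2\le C\ell^{k+k'}$.

(c) $|\operatorname{Cov}(X^\flat,Y^\flat)-m^{-d}\operatorname{Cov}(X,Y)|\le C\ell^{k+k'+1}$.

*Proof.* (a) Define $\omega^{[t]}\in S^{\mathcal E_M}$ independently on each class, as follows. With probability $t$ the class is *free*: its coordinates are i.i.d. with law $\nu$. Otherwise it is *tied*: its coordinates share one value, of law $\nu$.

A box of radius $L/4$ meets each class at most once, so $\omega^{[t]}$ is locally i.i.d. The polynomial $f(t)=\mathbb EX(\omega^{[t]})$ satisfies $f(0)=m^d\mathbb EX^\flat$ and $f(1)=\mathbb EX$.

Let $\eta^{\rm free}$ and $\eta^{\rm tied}$ be free and tied values on a class $c$, independent of $\omega^{[t]}$. Differentiating the product measure gives
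$$f'(t)=\sum_c\mathbb E\big[X(\omega^{[t]};c\leftarrow\eta^{\rm free})-X(\omega^{[t]};c\leftarrow\eta^{\rm tied})\big].$$
Expand both terms as $\sum_{B\subset c}\delta_BX$. The terms with $|B|\le1$ cancel, because $\eta^{\rm free}$ and $\eta^{\rm tied}$ have the same one-edge marginals. Hence
$$f'(t)=\sum_c\sum_{\substack{B\subset c\\|B|\ge2}}\mathbb E\big[\delta_BX(\omega^{[t]};\eta^{\rm free})-\delta_BX(\omega^{[t]};\eta^{\rm tied})\big]. \tag{5.2}$$
There are $dL^d$ classes, so (5.1) gives $|f'(t)|\le C\ell^k$.

(b) Let $c$ be the class over $e\in\mathcal E_L$. Then
$$\Delta_eX^\flat=m^{-d}\sum_{\emptyset\ne B\subset c}\delta_BX(\omega^\#;\omega'^\#).$$
By translation invariance, the $m^d$ singleton terms are equal. By (5.1), for any $b\in c$,
$$\|\Delta_eX^\flat-(\Delta_bX)(\hat\omega^\#)\|_4\le C\ell^kL^{-d}.$$

Expand $\Delta_e^tY^\flat$ in the same way. Its singleton term at $b$ differs from $(\Delta_b^tY)(\hat\omega^\#)$ only in that the edges of $c\setminus\{b\}$ carry $\omega_e$ instead of $\omega_e^t$. Changing these edges one at a time produces $m^d-1$ second differences within $c$. So
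$$\|\tilde\Delta_eY^\flat-(\tilde\Delta_bY)(\hat\omega^\#)\|_4\le C\ell^{k'}L^{-d}.$$
Multiply the two approximations and sum over $e\in\mathcal E_L$.

(c) Use (4.1) on both tori, then (b), then (a) for $T(X,Y)$. ∎

### Proof of Theorem 2(b) and (c)

Lemma 5.1(c) with $X=Y=F$ and $m=2$ gives $|\sigma_L^2-\sigma_{2L}^2|\le CL^{-d}\log L$. Summing along the sequence $2^jL$ and using (I1) proves (b).

For (c), use in turn (4.3), Lemma 5.1(b) together with $\operatorname{Var}F_L\le CL^d$, and Lemma 5.1(c):
$$L^d\kappa_L=2\operatorname{Cov}\big(F_M^\flat,T(F_M,F_M)^\flat\big)+O(L^{d/2})=m^{-d}M^d\kappa_M+O(L^{d/2}+\ell^2).$$
Thus $|\kappa_L-\kappa_{mL}|\le C_mL^{-d/2}$ for every $m$.

Taking $m=2$ shows that $\kappa^*(L)=\lim_j\kappa_{2^jL}$ exists and that $|\kappa_L-\kappa^*(L)|\le CL^{-d/2}$. For each fixed $m$, we also have $|\kappa_{2^j}-\kappa_{m2^j}|\to0$ as $j\to\infty$. So $\kappa^*(m)=\kappa^*(1)=:\kappa$ for all $m$. ∎

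### Proof of Theorem 2(a)

For an environment $a$ on $\mathbb Z^d$, put
$$J_{e,i}(\theta;a)=r_e(\theta)\,w_i^\infty(e)\,w^\infty(e),$$
where $r_e$ is defined using $\Gamma^\infty$. Let $a^t$ be obtained from the i.i.d. environment $a$ by resampling each edge with probability $t$. Define
$$q_{ij}(t)=\sum_{k=1}^d\mathbb E\,\operatorname{Cov}_{\theta\sim\mu}\big(J_{(0,k),i}(\theta;a),\,J_{(0,k),j}(\theta;a^t)\big).$$
By (4.1), (2.2), Lemma 3.1(i) and dominated convergence,
$$L^{-d}\operatorname{Cov}(F_L^{(i)},F_L^{(j)})\to\int_0^1q_{ij}(t)\,dt.$$
Taking the trace,
$$L^d\,\mathbb E|\mathbf A_L\xi-\mathbb E\mathbf A_L\xi|^2\to q:=\int_0^1\sum_iq_{ii}(t)\,dt.$$
The left side is at least $\sigma_L^2$, so $q\ge\sigma^2$.

Now take $m=2$ and $X=F_{2L}$ in (5.2), and fix $t$. The terms with $|B|\ge3$ contribute $O(L^{-d})$ in total. For pairs, (2.1) and (2.2) give
$$\delta_{\{e,b\}}F=-2r_e(\eta_e)r_b(\eta_b)\,w(e)\Gamma(e,b)w(b)+O\big(\Gamma(e,b)^2(w(e)^2+w(b)^2)\big). \tag{5.3}$$

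By stationarity it suffices to consider the $d$ classes $\{e_y:y\in\mathcal Y\}$ with $e=(0,k)$, each counted $L^d$ times. Extend the $2^d$ environments seen in the boxes $Q_{M/8}(My)$ to environments $a^y$ on $\mathbb Z^d$, using the same free-or-tied rule at every further edge. For $y\ne y'$, the pair $(a^y,a^{y'})$ then has the law of $(a,a^t)$.

By (5.3) and Lemmas 2.2 and 3.1, up to an error that tends to $0$ in $L^1$,
$$M^d\,\delta_{\{e_y,e_{y'}\}}F=-2\sum_{i,j}\bar\Gamma_{ij}(y-y')\,J_{e,i}(\eta_{e_y};a^y)\,J_{e,j}(\eta_{e_{y'}};a^{y'}).$$
For the product of the two factors $J$, the free expectation minus the tied expectation is minus the expected covariance in $\theta$. Sum over $k$ and over unordered pairs $\{y,y'\}$. Using $L^d/M^d=2^{-d}$ and (3.1), we obtain
$$f'(t)\to\sum_{y\in\mathcal Y\setminus\{0\}}\sum_{i,j}\bar\Gamma_{ij}(y)q_{ij}(t)=-\frac{2^d-1}{d\bar a}\sum_iq_{ii}(t).$$

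Since $|f'|\le C$, we may integrate in $t$:
$$b_L:=(2L)^d(\mathbb EA_L-\mathbb EA_{2L})=f(0)-f(1)\to\frac{(2^d-1)q}{d\bar a}.$$
Finally, $\mathbb EA_L\to\bar a$, so
$$L^d(\mathbb EA_L-\bar a)=\sum_{j\ge0}2^{-(j+1)d}\,b_{2^jL}\to\frac q{d\bar a}.\qquad∎$$

### Proof of Corollary 3

Put $\mathbf B=\mathbf A_L-\bar a\,\mathrm{Id}$. Theorem 2(a), applied to all $\xi$, gives
$$\mathbb E\mathbf B=(d\bar a)^{-1}\mathbb E\mathbf B^2+o(L^{-d}).$$
Lemma 4.1(f) and polarization give $\mathbb E|\mathbf B|^3=O(L^{-3d/2})$. The spectrum of $\mathbf A_L$ lies in $[\lambda,1]$. For smooth $h$, Taylor's formula therefore gives
$$\mathbb Eh(\mathbf A_L)=h(\bar a)\,\mathrm{Id}+\Big(\frac{h'(\bar a)}{d\bar a}+\frac{h''(\bar a)}2\Big)\mathbb E\mathbf B^2+o(L^{-d}).$$
The bracket vanishes for $h(x)=x^{1-2/d}$, and for $h=\log$ when $d=2$. ∎

## 6. The increments are never lattice-valued

In this section we work on $\mathbb Z^d$ and drop the superscript $\infty$. Let $a$ and $a'$ be independent i.i.d. environments, and put
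$$D_e=r_e(a_e')\,w(e)^2.$$
By (2.2) and Lemma 3.1(i), $\Delta_eF_L\to D_e$ in $L^2$ when the torus environments are obtained by restriction to a centred cube.

**Lemma 6.1.** There is no $h>0$ such that $D_{(0,k)}\in h\mathbb Z$ almost surely for all $k=1,\dots,d$.

*Proof.* Suppose that such an $h$ exists. By stationarity, $D_e\in h\mathbb Z$ almost surely for all $e$.

Fix $b\ne e$, and mark with a tilde the effect of replacing $a_b$ by $a_b'$. This replacement preserves the law of $D_e$, so $\tilde D_e\in h\mathbb Z$ almost surely. Formula (2.1) holds almost surely on $\mathbb Z^d$, by passing to the limit with Lemma 3.1(i).

Write $D_e=(a_e'-a_e)z^2$, where
$$z=w(e)\,n^{-1/2},\qquad n=1+(a_e'-a_e)\Gamma(e,e)\in[\lambda,1/\lambda].$$
By (2.1),
$$\tilde z-z=-\tilde n^{-1/2}r_b(a_b')\,\Gamma(e,b)w(b)+O\big(\Gamma(e,b)^2|w(e)|\big). \tag{6.1}$$
In particular, $\|\tilde z-z\|_p\le C_p\gamma(e,b)$ by (I2).

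Assume that $a_e'\ne a_e$ and $\tilde z\ne z$. Since $|a'_e-a_e|\le1$, either $|\tilde z^2-z^2|\ge h$, or else $\tilde z=-z$ and $z^2\ge h$. In both cases $|\tilde z-z|(|z|+|\tilde z|)\ge h$. Thus, almost surely,
$$1_{a_e'\ne a_e}|\tilde z-z|\le h^{-1}|\tilde z-z|^2(|z|+|\tilde z|).$$
The right side has $L^2$ norm at most $C\gamma(e,b)^2$. Together with (6.1), this gives
$$\big\|1_{a_e'\ne a_e}(a_b'-a_b)\,\Gamma(e,b)w(b)\big\|_2\le C\gamma(e,b)^2.$$
Because $\mu$ is not a Dirac mass, $\mathbb E[1_{a_e'\ne a_e}(a_b'-a_b)^2\mid a]\ge c>0$. Therefore
$$\|\Gamma(e,b)w(b)\|_2\le C\gamma(e,b)^2\qquad\text{for all }e\ne b.$$

Apply (2.3) at the edge $b$ to the harmonic function $\psi_\xi$. Multiply by $|w(b)|$ and take expectations:
$$\mathbb E\,w(b)^2\le C\Big(\sum_{e\in\Sigma_R(b)}\|\Gamma(e,b)w(b)\|_2^2\Big)^{1/2}\Big(\sum_{e\in\Sigma_R(b)}\|w(e)\|_2^2\Big)^{1/2}\le CR^{-d}.$$
Letting $R\to\infty$ gives $w(b)=0$ for every $b$. This contradicts $\mathbb Ew=\xi$. ∎

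## 7. The characteristic function, and proof of Theorem 1

From now on $M=L$, $N=L^d$, and all configurations are i.i.d. Put
$$\Xi=e^{isF^\circ},\qquad\chi(s)=\mathbb E\,\Xi,\qquad g_L(s)=e^{-N\sigma_L^2s^2/2}\Big(1-\frac i6N\kappa_Ls^3\Big).$$

**Proposition 7.1.** For every fixed $s_1\ge1$ and all large $L$,
$$\int_{-s_1}^{s_1}\frac{|\chi(s)-g_L(s)|}{|s|}\,ds\le C_{s_1}\ell^CN^{-5/8}.$$

*Proof.* By conjugation it suffices to consider $s>0$. Put $s_0=N^{-1/8}$, and
$$h_s(x)=\frac{e^{isx}-1}{is},\qquad h_0(x)=x.$$
Both $h_s$ and $(h_s-h_0)/s$ satisfy the hypothesis of Lemma 4.1(d), uniformly for $0<s\le s_1$.

*Step 1: the range $0<s\le s_0$.* Define
$$\mathcal T_sY=\frac12\sum_eh_s(\Delta_eF)\,\tilde\Delta_eY,$$
so that $\mathcal T_0Y=T(F,Y)$. Each application of $\mathcal T_s$ enlarges the site space from $S$ to $\hat S$. By Lemma 4.1, both $\mathcal T_s$ and $(\mathcal T_s-\mathcal T_0)/s$ map extensive functions to sums of quasilocal families, which are again extensive. The bounds are uniform in $s$.

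Since $\Delta_e\Xi=is\,\Xi\,h_s(\Delta_eF)$, identity (4.1) gives
$$\mathbb E[\Xi Y]=\chi(s)\,\mathbb EY+is\,\mathbb E[\Xi\,\mathcal T_sY].$$
Apply this twice to $\chi'=i\,\mathbb E[\Xi F^\circ]$. With $Y_1=\mathcal T_sF$ and $Y_2=\mathcal T_sY_1$, we find
$$\chi'=-\Lambda\chi+\mathcal R,\qquad\Lambda(s)=s\,\mathbb EY_1+is^2\,\mathbb EY_2,\qquad\mathcal R(s)=-is^2\operatorname{Cov}(\Xi,Y_2).$$
Lemma 4.1(f) gives $|\mathcal R(s)|\le C\ell^CN^{1/2}s^2$.

We next expand $\Lambda$. From $h_s(x)=x+\frac{is}2x^2+O(s^2|x|^3)$, (4.1) and (4.2), we get
$$\mathbb EY_1=N\sigma_L^2+O(Ns^2).$$
The difference
$$Y_2-\mathcal T_0\mathcal T_0F=(\mathcal T_s-\mathcal T_0)\mathcal T_sF+\mathcal T_0(\mathcal T_s-\mathcal T_0)F$$
is $s$ times the sum of a quasilocal family. Its expectation is therefore $O(\ell^CNs)$. By (4.1) and (4.3), $\mathbb E\,\mathcal T_0\mathcal T_0F=N\kappa_L/2$. Hence
$$\Lambda(s)=N\Big(\sigma_L^2s+\frac i2\kappa_Ls^2+O(\ell^Cs^3)\Big).$$
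In particular, $\operatorname{Re}\Lambda(s)\ge cNs$ on $[0,s_0]$ for large $L$.

Put $I(s)=\int_0^s\Lambda$. Variation of constants gives
$$|\chi(s)-e^{-I(s)}|\le C\ell^CN^{1/2}\int_0^su^2e^{-cN(s^2-u^2)/2}\,du\le C\ell^CN^{-1/2}s.$$
Write $e^{-I(s)}=e^{-N\sigma_L^2s^2/2}e^z$, where $z=-\frac i6N\kappa_Ls^3+O(\ell^CNs^4)$. The sequence $\kappa_L$ is bounded by Theorem 2(c), so $|z|=o(Ns^2)$ uniformly on $(0,s_0]$. Using $|e^z-1-z|\le|z|^2e^{|z|}$, we obtain
$$|e^{-I(s)}-g_L(s)|\le C\ell^C(Ns^4+N^2s^6)e^{-cNs^2}\le C\ell^CN^{-1/2}s.$$
So this range contributes at most $C\ell^CN^{-1/2}s_0=C\ell^CN^{-5/8}$ to the integral.

*Step 2: the range $s_0\le s\le s_1$.* The resampling generator
$$\mathcal LX=\sum_e\int\delta_{\{e\}}X(\cdot\,;\theta)\,\mu(d\theta)$$
satisfies $\mathbb E\,\mathcal LX=0$ and $\mathbb E[X\mathcal LY]=\mathbb E[Y\mathcal LX]$. We have $\mathcal L\Xi=V\Xi$, where
$$V=is\sum_e\int h_s\big(\delta_{\{e\}}F(\cdot\,;\theta)\big)\,\mu(d\theta).$$
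Hence $\mathbb E[\Xi V]=0$ and $\mathbb E[\Xi V^2]=\mathbb E[\Xi\,\mathcal LV]$. With $v=\mathbb EV$, it follows that
$$v^2\chi(s)=\mathbb E[\Xi(V-v)^2]-\mathbb E[\Xi\,\mathcal LV].$$

By Lemma 4.1, $V/s$ is extensive, uniformly in $s$. So $\mathbb E|V-v|^2\le C\ell^CNs^2$ and $\mathbb E|\mathcal LV|\le C\ell^CNs$. Therefore
$$|v|^2|\chi(s)|\le C_{s_1}\ell^CNs. \tag{7.1}$$

The law of $\Delta_eF$ is symmetric, so
$$-\frac v{Ns^2}=\sum_{k=1}^d\mathbb E\,\frac{1-\cos(s\Delta_{(0,k)}F)}{s^2}.$$
The derivative of $x\mapsto(1-\cos sx)/s^2$ is bounded by $|x|$, and $\Delta_eF\to D_e$ in $L^2$. So the right side converges, uniformly in $s$, to
$$\Theta(s)=s^{-2}\sum_{k=1}^d\mathbb E\big(1-\cos(sD_{(0,k)})\big).$$
The function $\Theta$ extends continuously to $[0,s_1]$, with $\Theta(0)=\frac12\sum_k\mathbb ED_{(0,k)}^2$. By Lemma 6.1 it has no zero on $[0,s_1]$. Thus $|v|\ge c_{s_1}Ns^2$ for large $L$, and (7.1) gives
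$$|\chi(s)|\le C_{s_1}\ell^CN^{-1}s^{-3}.$$
Hence $\int_{s_0}^{s_1}|\chi(s)|\,ds/s\le C_{s_1}\ell^CN^{-5/8}$. The contribution of $g_L$ on this range is smaller than any power of $1/N$. ∎

### Proof of Theorem 1

Let $P_L$ be the distribution function of $W=F^\circ/(\sigma_L\sqrt N)$, and put
$$G_L(x)=\Phi(x)-\frac{\kappa_L}{6\sigma_L^3\sqrt N}(x^2-1)\Phi'(x).$$
At the frequency $\sigma_L\sqrt N\,s$, the Fourier–Stieltjes transforms of $P_L$ and $G_L$ are $\chi(s)$ and $g_L(s)$. Fix $s_1\ge1$ and put $T_*=s_1\sigma_L\sqrt N$.

*The uniform norm.* The derivatives $G_L'$ are uniformly bounded. Esseen's smoothing inequality [Fe, §XVI.3] and Proposition 7.1 give
$$\|P_L-G_L\|_{L^\infty}\le C\int_{-s_1}^{s_1}\frac{|\chi-g_L|}{|s|}\,ds+\frac{C\|G_L'\|_{L^\infty}}{T_*}\le C_{s_1}\ell^CN^{-5/8}+\frac C{s_1\sqrt N}.$$

*The $L^1$ norm.* Let $k$ be a Schwartz probability density whose Fourier transform is supported in $[-1,1]$. Put
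$$H=(P_L-G_L)*\big(T_*k(T_*\cdot)\big).$$
The total variation of $P_L-G_L$ is bounded, so $\|P_L-G_L-H\|_{L^1}\le C/T_*$. Fourier inversion and Proposition 7.1 give $\|H\|_{L^\infty}\le C_{s_1}\ell^CN^{-5/8}$.

All moments of $W$ are bounded by Lemma 4.1(f). Hence $|H(x)|\le C_p(1+|x|)^{-p}$ for every $p$. Splitting the integral at $|x|=N^{1/16}$ gives $\|H\|_{L^1}=o(N^{-1/2})$.

In both norms we have shown that $\limsup_L\sqrt N\,\|P_L-G_L\|\le C/s_1$, with $C$ independent of $s_1$. Letting $s_1\to\infty$ yields
$$\|P_L-G_L\|_{L^\infty}+\|P_L-G_L\|_{L^1}=o(N^{-1/2}). \tag{7.2}$$

*Centring and scaling.* We have $\mathbb P(Z_L\le x)=P_L(x_L)$, where, by Theorem 2(a) and (b),
$$x_L=\frac{\sigma x-\sqrt N(\mathbb EA_L-\bar a)}{\sigma_L}=x-\frac\beta{\sigma\sqrt N}+(1+|x|)\,o(N^{-1/2}).$$
Since $\kappa_L\to\kappa$ and the derivatives of $G_L$ have Gaussian decay, Taylor's formula gives
$$G_L(x_L)=\Phi(x)-N^{-1/2}\Psi(x)+o(N^{-1/2})$$
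in both $L^\infty(dx)$ and $L^1(dx)$. Together with (7.2), this proves Theorem 1. ∎
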